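\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Multiplicity two upon restriction]{An elementary proof of multiplicity two upon restriction to the special unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Adler and Prasad that certain
representations of a $p$-adic group $\GU(2d,2d)$ restrict to $\SU(2d,2d)$
with multiplicity two. One computation with a lattice takes the place of
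Moy--Prasad theory, and also shows that the multiplicity is exactly two.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over a nonarchimedean local field $k$,
and let $G'$ be its derived group. An irreducible, smooth, complex
representation of $G(k)$ often restricts to $G'(k)$ without multiplicity;
several such cases are treated in \cite{AP06}. This can fail even when $G$ is
quasi-split. Keys \cite{Keys} found higher multiplicities in the principal
series of even unitary groups, and Adler and Prasad \cite[Theorem 10]{AP}
found multiplicity two among the depth-zero supercuspidal representations of
$\GU(2d,2d)$. The latter theorem is the subject of this paper.

The proof in \cite{AP} starts from a compactly induced representation $\pi$ of
the unitary group, and depends on two theorems of Moy and Prasad, both resting
on Bruhat--Tits theory. The construction of depth-zero supercuspidals
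\cite[Proposition 6.6]{MP96} shows that $\pi$ is irreducible, and the theory of
unrefined minimal $K$-types \cite[Theorem 5.2]{MP94} distinguishes $\pi$ from
its conjugate by a similitude. The proof concludes that the restriction to the
special unitary group is twice some representation. To get multiplicity
exactly two, one must also know that this last representation is multiplicity
free, which \cite[Theorem 9]{AP} provides under conditions on the residual
characteristic. Later, Bourgeois \cite{Bou} computed multiplicities from
inducing data for all of Yu's supercuspidal representations, again building on
\cite{MP96}.

We obtain all three facts (irreducibility, inequivalence, and freedom from
multiplicity) from one observation. If an isometry $g$ moves a certain lattice
$\LL$, then $g\LL$ has a ``leading term'', which is a nonzero isotropic
subspace of a finite hermitian space. The unipotent radical of the stabilizer
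of this subspace lifts by an explicit formula to elements that lie in a
$g$-conjugate of a congruence subgroup. No building, affine root, minimal
$K$-type, or decomposition into double cosets is needed. Since the lifts are
unipotent, they have determinant one, and so the same computation serves for
the unitary and the special unitary group.

After making this computation (\S\ref{sec:lattices}), we deduce the theorem
(\S\ref{sec:example}). We end (\S\ref{sec:remarks}) with some remarks that
play no part in the proof.

\section{Generalities on lattices and unipotent elements}
\label{sec:lattices}

Let $\varpi$ be a uniformizer of $k$, and $\ff$ the residue field, of order
$q$. We take $q$ to be odd, as the hypothesis of Theorem \ref{thm:main} will
force it to be. Write $E$ for the unramified quadratic extension of $k$, $R$
for its ring of integers, $\ff_E$ for its residue field, and $E_1$ for its
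group of elements of norm one. Hermitian forms are linear in the first
variable.

Fix a hermitian space $V$ over $E$ with hyperbolic basis
$\{e_i,f_i : 1\le i\le 2d\}$. As in \cite[\S7]{AP}, put
$$
\LL=\Span_R\{e_i,\ f_i,\ \varpi e_{d+i},\ f_{d+i} : 1\le i\le d\},
$$
let $K$ be the stabilizer of $\LL$ in $\U(V)$, and define $g_0\in\GU(V)$ by
$$
g_0e_i=e_{d+i},\quad g_0f_i=\varpi\inv f_{d+i},\quad
g_0e_{d+i}=\varpi\inv e_i,\quad g_0f_{d+i}=f_i \qquad (1\le i\le d).
$$
Then $g_0$ multiplies the form by $\varpi\inv$, its square is the scalar
$\varpi\inv$, and $g_0\LL$ is the dual lattice $\LL^\vee$. The lattices
$L_j=g_0^{-j}\LL$ form a decreasing chain with
$$
L_{-1}=\LL^\vee,\qquad L_0=\LL,\qquad L_{j+2}=\varpi L_j.
$$
The group $K$ preserves every $L_j$, and is normalized by $g_0$. We have
\begin{equation}
\label{eq:pairing}
\langle L_a,L_b\rangle\subseteq\varpi^{\lceil (a+b)/2\rceil}R,
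\end{equation}
as one sees by checking the cases $a,b\in\{-1,0\}$.

The form $\varpi^{-j}\langle\ ,\ \rangle$ makes $W_j=L_j/L_{j+1}$ a
nondegenerate hermitian space of dimension $2d$ over $\ff_E$, and $g_0$ induces
isometries $W_j\to W_{j-1}$. We thus get a homomorphism
$$
K\longrightarrow \U(W_0)\times\U(W_1)=\U(2d,\ff)\times\U(2d,\ff),
$$
under which conjugation by $g_0$ becomes the exchange of the two factors. It is
surjective by Hensel's lemma, applied to the two orthogonal summands of $\LL$
(indices $\le d$ and $>d$), each of which is unimodular after scaling the form.
Let $J$ be the intersection of its kernel with $\SU(V)$. So $J$ is a compact
normal subgroup of $K$, consisting of the elements of $K\cap\SU(V)$ that act
trivially on every $W_j$.

Given vectors $v,w$ in $V$, or in some $W_j$, with
$\langle v,v\rangle=\langle v,w\rangle=0$, define
$$
Y_{v,w}(x)=\langle x,v\rangle w-\langle x,w\rangle v,
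\qquad
u_{v,w}=1+Y_{v,w}+\tfrac12Y_{v,w}^2 .
$$
The operator $Y_{v,w}$ is skew-adjoint, kills $v$, and sends $w$ to a multiple
of $v$, so its cube is zero. Hence the \emph{Eichler transformation} $u_{v,w}$
is a unipotent isometry. By \eqref{eq:pairing}, if $v\in L_a$ and $w\in L_b$,
then
\begin{equation}
\label{eq:shift}
Y_{v,w}L_j\subseteq
\begin{cases}
L_{j+a+b} & \text{always},\\
L_{j+a+b+1} & \text{if $j+a$ and $j+b$ are odd}.
\end{cases}
\end{equation}

For a nonzero, totally isotropic subspace $X\subset W_j$, let $N_X$ be the
unipotent radical of the stabilizer of $X$ in $\U(W_j)$. A representation of
$\U(W_j)$ is \emph{cuspidal} if no such $N_X$ fixes a nonzero vector. For any
basis $B$ of $X$, the group $N_X$ is generated by the elements $u_{v,w}$ with
$v\in B$ and $w\in X^\perp$. Indeed, these elements lie in $N_X$, and if we
extend $B$ to a hyperbolic basis, then the root subgroups of $N_X$ are the
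groups $\{u_{v,\lambda y}:\lambda\in\ff_E\}$, with $v\in B$ and $y$ a basis
vector lying in $X^\perp$.

\begin{lem}
\label{lem:lattice}
Suppose $g\in\U(V)$ and $g\notin K$. Then for some $m$ and some nonzero,
totally isotropic $X\subset W_m$, the image of $K\cap gJg\inv$ in
$\U(W_m)\times\U(W_{m+1})$ contains $N_X\times\{1\}$.
\end{lem}

\begin{proof}
Take $m$ maximal such that $g\LL\subseteq L_m$, and let $X\ne0$ be the image of
$g\LL$ in $W_m$. Since $g\LL\ne\LL$ and $\det g$ is a unit, we have $m<0$.
Therefore $\varpi^{-m}\langle g\LL,g\LL\rangle\subseteq\varpi R$, and $X$ is
totally isotropic. Since $\LL$ is spanned by isotropic vectors, $X$ has a basis
whose members are the images $\bar v$ of isotropic vectors $v\in g\LL$.

Fix one such $v$, and a vector $w\in L_m$ whose image $\bar w$ lies in
$X^\perp$. As $\bar v\neq0$, there is $z\in L_m$ with
$\langle z,v\rangle=\varpi^m$. Subtracting $\varpi^{-m}\langle w,v\rangle z$
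from $w$ does not change $\bar w$, so we may assume that
$\langle w,v\rangle=0$. Put $w'=\varpi^{-m}w$. The condition
$\bar w\in X^\perp$ says that $\langle w',g\LL\rangle\subseteq\varpi R$, that
is, $w'\in\varpi g\LL^\vee=gL_1$. Thus
$$
v\in L_m\cap gL_0,\qquad w'\in L_{-m}\cap gL_1 .
$$
Now apply \eqref{eq:shift} twice. With $(a,b)=(m,-m)$, it shows that
$u=u_{v,w'}$ lies in $K$ and acts trivially on $W_{m+1}$. With $(a,b)=(0,1)$,
it shows that the unipotent element $g\inv ug=u_{g\inv v,g\inv w'}$ lies in
$J$. Finally, $u$ acts on $W_m$ as $u_{\bar v,\bar w}$, and these elements
generate $N_X$.
\end{proof}

\section{The example of multiplicity two}
\label{sec:example}

For $z\in E_1$, let $t(z)\in\U(V)$ multiply $e_1+f_1$ by $z$ and fix the
orthogonal complement of this vector. Since
$\langle e_1+f_1,e_1+f_1\rangle=2$ is a unit, $t$ is a homomorphism into $K$,
and $t(z)$ acts trivially on every $W_j$ when $z\equiv1 \pmod\varpi$. Write
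$K'=K\cap\SU(V)$. From $\det t(z)=z$ we get
\begin{equation}
\label{eq:det}
\U(V)=\SU(V)\,K,\qquad K=K'\,t(E_1).
\end{equation}

Let $\sigma$ be the inflation to $K$ of a tensor product of two irreducible,
cuspidal representations of $\U(2d,\ff)$, and let
$\pi=\cInd_K^{\U(V)}\sigma$. We identify $\sigma$ with the space of functions
in $\pi$ supported on $K$. By \eqref{eq:det},
$$
\pi=\bigoplus_{s\in\SU(V)/K'}s\sigma .
$$

\begin{lem}
\label{lem:fixed}
The space $\pi^J$ of $J$-fixed vectors is $\sigma$, and every nonzero
$\SU(V)$-stable subspace of $\pi$ has nonzero intersection with $\sigma$.
\end{lem}

\begin{proof}
Let $P$ be the operator of averaging over $J$. It is the identity on $\sigma$.
If $s\notin K'$, then by Lemma \ref{lem:lattice} and cuspidality,
$K\cap s\inv Js$ fixes no nonzero vector of $\sigma$. So averaging over the
subgroup $sKs\inv\cap J$ already kills $s\sigma$, and hence so does $P$. Thus
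$P$ is the projection onto the summand $\sigma$, and $\pi^J=\sigma$. A nonzero
vector $\xi\in\pi$ has a nonzero component in some $s\sigma$. Then
$Ps\inv\xi$ is a nonzero vector of $\sigma$, and is a finite linear combination
of $\SU(V)$-translates of $\xi$.
\end{proof}

We also need a classical fact: if $N$ is a normal subgroup of a finite group
$\Gamma$ with cyclic quotient, then an irreducible representation $\tau$ of
$\Gamma$ is multiplicity free on $N$. (Decompose $\End_N(\tau)$ into
eigenspaces for $\Gamma/N$. By Schur's lemma, each is a line spanned by an
invertible operator. The characters that occur therefore form a group, which is
cyclic. So the algebra $\End_N(\tau)$ has a single generator, and is
commutative.)

\begin{thm}[Adler--Prasad]
\label{thm:main}
Suppose that $\chi$ is a quadratic character of $\U(2d,\ff)$ that is trivial on
$\SU(2d,\ff)$, and that $\rho$ is an irreducible, cuspidal representation of
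$\U(2d,\ff)$ with $\rho\chi\not\cong\rho$. Take $\sigma$ to be the inflation of
$\rho\otimes\rho\chi$, and $\pi=\cInd_K^{\U(V)}\sigma$. Then there is an
irreducible representation $\widetilde\pi$ of $\GU(V)$ extending
$\pi\oplus\pi^{g_0}$, and
$$
\widetilde\pi|_{\SU(V)}\cong 2\pi_1\oplus\dots\oplus2\pi_n
$$
for some irreducible, pairwise inequivalent representations
$\pi_1,\dots,\pi_n$.
\end{thm}

Note that $\chi=\chi_0\circ\det$ for a character $\chi_0$ of order two of the
norm-one group of $\ff_E$. This group is cyclic of order $q+1$, so $q$ must
indeed be odd.

\begin{proof}
By Lemma \ref{lem:fixed}, a nonzero subrepresentation of $\pi$ meets $\sigma$.
It then contains $\sigma$, which generates $\pi$. So $\pi$ is irreducible.

The character $\omega(h)=\chi_0(\det h \bmod\varpi)$ of $\U(V)$ is trivial on
$\SU(V)$. On $K$ it is the inflation of $\chi\otimes\chi$, since $W_0$ and
$W_1$ are the graded pieces of $\LL/\varpi\LL$. As $g_0$ exchanges the two
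factors, $\sigma^{g_0}\cong\rho\chi\otimes\rho\cong\sigma\otimes\omega$.
Therefore,
\begin{equation}
\label{eq:twist}
\pi^{g_0}\cong\pi\otimes\omega .
\end{equation}
By Lemma \ref{lem:fixed}, $K$ acts on the $J$-fixed vectors of $\pi$ and of
$\pi\otimes\omega$ by $\rho\otimes\rho\chi$ and $\rho\chi\otimes\rho$,
respectively. These are inequivalent, so $\pi^{g_0}\not\cong\pi$.

The norms from $E^\times$ are the elements of $k^\times$ of even valuation, so
$E^\times\U(V)$ has index two in $\GU(V)$, with $g_0$ representing the other
coset. Extend $\pi$ to $E^\times\U(V)$ by extending its central character from
$E_1$ to a smooth character of $E^\times$, and put
$\widetilde\pi=\Ind_{E^\times\U(V)}^{\GU(V)}\pi$. Its restriction to $\U(V)$ is
$\pi\oplus\pi^{g_0}$. The summands are irreducible, inequivalent, and exchanged
by $g_0$, so $\widetilde\pi$ is irreducible. By \eqref{eq:twist},
$$
\widetilde\pi|_{\SU(V)}\cong 2\cdot\pi|_{\SU(V)} .
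$$

It remains to decompose $\pi|_{\SU(V)}$. The image of $t(E_1)$ in
$\U(2d,\ff)\times\U(2d,\ff)$ is cyclic, so by \eqref{eq:det} the image of $K'$
is a normal subgroup with cyclic quotient. Hence
$\sigma|_{K'}=\tau_1\oplus\dots\oplus\tau_n$, with the $\tau_i$ irreducible and
pairwise inequivalent. Correspondingly,
$$
\pi|_{\SU(V)}=\pi_1\oplus\dots\oplus\pi_n,
\qquad
\pi_i=\bigoplus_{s\in\SU(V)/K'}s\tau_i .
$$
By Lemma \ref{lem:fixed}, a nonzero subrepresentation of $\pi_i$ meets
$\pi_i\cap\sigma=\tau_i$, so contains $\tau_i$, and so equals $\pi_i$. By the
same lemma, $\pi_i^J=\tau_i$, so the $\pi_i$ are pairwise inequivalent.
\end{proof}

\section{Some remarks on the example}
\label{sec:remarks}

\begin{rem}
The representations $\pi$ and $\pi_i$ are irreducible and compactly induced
from compact open subgroups, so they, and hence $\widetilde\pi$, are
supercuspidal. They have depth zero by construction. The number
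$n=\dim\End_{K'}(\sigma)$ is the order of the group of characters $\psi$ of
$\U(2d,\ff)/\SU(2d,\ff)$ with $\rho\psi\cong\rho$. This group does not contain
$\chi$, the only character of order two, so $n$ is odd.
\end{rem}

\begin{rem}
Adler and Prasad observe that Deligne--Lusztig theory supplies representations
$\rho$ as in the theorem. Here is a choice that works for every $d$ and every
odd $q$. The group $\U(2d)$ has an anisotropic maximal torus $T$ with $T(\ff)$
a product of cyclic groups of orders $q^{2d-1}+1$ and $q+1$. Its rational Weyl
group exchanges the factors if $d=1$. If $d>1$, it is cyclic of order $2d-1$,
and acts only on the first factor, through the powers of $x\mapsto x^{-q}$. Let
$\theta$ be a character of $T(\ff)$ that is faithful on the first factor and
trivial on the second. Then $\theta$ is in general position and is not
conjugate to $\theta\chi$. So $\rho=\pm R_T^\theta$ is irreducible and
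cuspidal, and $\rho\chi=\pm R_T^{\theta\chi}$ is not equivalent to $\rho$
\cite[1.27, 6.8, 8.3]{DL}.
\end{rem}

\textbf{Acknowledgements.}
The example, and the idea that exchanging the two factors is invisible on
$\SU(V)$, are due to Adler and Prasad \cite{AP}. That cuspidality is brought to
bear through a unipotent radical, as in Lemma \ref{lem:lattice}, is the
mechanism of Moy--Prasad \cite{MP96} and Morris \cite{Mor}, who work with
general reductive groups. Deducing irreducibility from a space of fixed
vectors, as we do with Lemma \ref{lem:fixed}, is also a known method; see
Vign\'eras \cite{Vig} and, for $\U(2,1)$, Kurinczuk \cite[\S4]{Kur}. Eichler
transformations are classical. The contribution of this paper is the direct
proof of Lemma \ref{lem:lattice} from the single lattice $g\LL$, and the
resulting self-contained proof of the theorem.

\end{document}
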